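\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Words Avoiding Splittable Necklaces]{Words Avoiding Splittable Necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-empty word is \emph{$k$-splittable} if at most $k$ cuts suffice to share it between two thieves so that both get the same number of copies of every letter. In 1992 Ker\"anen proved that $1$-splittable factors, that is, abelian squares, can be avoided over four letters. In 2009 Alon, Grytczuk, Laso\'n, and Micha\l ek found a measurable $(k+3)$-coloring of the real line with no $k$-splittable interval, leaving open the same problem for the integers. We prove that for every sufficiently large $k$ there is an infinite word over $k+3$ letters with no $k$-splittable factor. This is within two letters of the optimum, and it shows that a finite alphabet suffices for every $k$. The word is a concatenation of short blocks along a walk in a digraph, and the walk is steered by a suitable curve.
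\end{abstract}

\maketitle

\section{Introduction}

A non-empty word is \emph{$k$-splittable} if it can be cut in at most $k$ places so that the pieces form two groups containing the same number of copies of every letter. For instance, the word $\mathtt{aabbcc}$ is $3$-splittable, as shown by
$$\mathtt{a\,|\,ab\,|\,bc\,|\,c},$$
but it is not $2$-splittable. The $1$-splittable words are known as \emph{abelian squares}. Erd\H{o}s \cite{Erdos} asked in 1961 whether an infinite word over a finite alphabet can avoid them as factors. Such words were found by Evdokimov \cite{Evdokimov} over $25$ letters, by Pleasants \cite{Pleasants} over five letters, and by Ker\"anen \cite{Keranen} over four letters, which is best possible.

This paper concerns an arbitrary number of cuts. Let $g(k)$ be the least size of an alphabet admitting an infinite word with no $k$-splittable factor. Thus $g(1)=4$. Every splittable word is a \emph{tangram}, that is, a non-empty word in which each letter occurs an even number of times. Conversely, the necklace splitting theorem of Goldberg and West \cite{GoldbergWest} (see also \cite{AlonWest}) says that every tangram over $k$ letters is $k$-splittable. A word of length $2^k$ over $k$ letters contains a tangram, as two of its prefixes agree in the parities of all letters. Hence $g(k)\geq k+1$.

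In the opposite direction, Alon, Grytczuk, Laso\'n, and Micha\l ek \cite{AGLM} proved that the real line has a measurable $(k+3)$-coloring in which no interval can be fairly split with at most $k$ cuts. Their Baire category argument does not apply to the integers, and the discrete problem, whether $g(k)\leq k+3$, remained open. We know of no earlier proof that $g(k)$ is even finite for some $k\geq 2$. The closest discrete results are those of D\k{e}bski et al.\ \cite{Tangrams} and of Ochem and Pierron \cite{OchemPierron}. They avoid a smaller family of factors, namely those whose pieces can be arranged into two \emph{identical} words. We solve the discrete problem for all large $k$.

\begin{theorem}\label{Main}
For every $k\geq 10^8$ there is an infinite word over $k+3$ letters with no $k$-splittable factor.
\end{theorem}

Since $g$ is non-decreasing, it follows that $g(k)$ is finite for every $k$, and that $g(k)=k+O(1)$.

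We borrow the use of blocks from the scheme by which Grytczuk, Kordulewski, and Niewiadomski \cite{GKN} built extremal square-free words. They concatenate blocks along a walk in a digraph, and they keep the walk free of repetitions by passing between three disjoint alphabets \cite[Lemmas 2 and 3]{GKN}. Our scheme for excluding short tangrams has a similar form. It leaves so much freedom that the letter counts can follow any curve whose direction is close to the diagonal. The rest of the proof, given in Section 2, consists in finding a good curve. No computer verification is involved.

For the remaining values of $k$ the method excludes all but finitely many splittable factors.

\begin{theorem}\label{Long}
For every $k\geq 1$ there exist a number $N$ and an infinite word over $k+3$ letters with no $k$-splittable factor of length at least $N$.
\end{theorem}

The last section lists the questions that remain open.

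\section{Proof of the main result}

We first restate the problem in geometric terms. Put $d=k+3$, $\mathbb A=\{1,\dots,d\}$, and $u=(1/d,\dots,1/d)\in\mathbb R^d$. We write $\|\cdot\|$ for the maximum norm, and all logarithms are binary.

A \emph{curve} is a map $F:[0,\infty)\to\mathbb R^d$ such that $F(0)=0$ and the coordinates of $F(x)$ add up to $x$. It has \emph{slopes in} $[\alpha,\beta]$ if
$$\alpha(y-x)\leq F_i(y)-F_i(x)\leq\beta(y-x)$$
for all $i$ and all $x<y$. A \emph{cutting} $c$ is a sequence of integers $0\leq x_0<x_1<\dots<x_{r+1}$ with $1\leq r\leq k$. Its \emph{pieces} are the intervals $[x_t,x_{t+1}]$, its \emph{span} is $[x_0,x_{r+1}]$, and its \emph{length} is $x_{r+1}-x_0$. For any map $F$ defined at these points, put
$$\Delta_c(F)=\sum_{t=0}^{r}(-1)^t\bigl(F(x_{t+1})-F(x_t)\bigr).$$
The cutting is \emph{balanced} if $\sum_t(-1)^t(x_{t+1}-x_t)=0$. In this case $\Delta_c$ vanishes on linear maps. Clearly,
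\begin{equation}\label{Error}
\|\Delta_c(F)-\Delta_c(\tilde F)\|\leq 2d\max_t\|F(x_t)-\tilde F(x_t)\|.
\end{equation}

Given an infinite word over $\mathbb A$, let $P(x)\in\mathbb Z^d$ be the vector of letter counts of its prefix of length $x$. Suppose that some factor is $k$-splittable. After merging adjacent pieces from the same group, we get a cutting $c$ of this factor with $\Delta_c(P)=0$. Adding up the coordinates shows that $c$ is balanced. We will exclude short, medium, and long cuttings of this kind by three different arguments.

The first two arguments use the truncated ruler sequence. For positive integers $p$ and $m$, let
$$z_p(m)=\min\{p,\,1+\nu(m)\},$$
where $2^{\nu(m)}$ is the largest power of two dividing $m$. This is a periodic version of the Zimin word, which is also applied to tangrams in \cite{Tangrams}. The following property is standard.

\begin{lemma}\label{Ruler}
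In every non-empty run of at most $2^{p-1}$ consecutive terms of the sequence $z_p$, the largest value occurs exactly once.
\end{lemma}
\begin{proof}
Two terms equal to $p$ are at distance at least $2^{p-1}$, so they cannot both lie in the run. Two terms equal to $z<p$ sit at odd multiples of $2^{z-1}$. Between them there is a multiple of $2^z$, which carries a larger value.
\end{proof}

Assume that $d\geq 6$ and put $p_0=\lfloor d/3\rfloor$. Partition $\mathbb A$ into three ordered alphabets $V_1,V_2,V_3$, each with at least $p_0$ letters. A \emph{block} over $V_h$ is a word $XaX$, where $a\in V_h$ and $X$ is a possibly empty word of pairwise distinct letters from $V_h\setminus\{a\}$. The letter $a$ is the \emph{center} of the block.

Let $D$ be the digraph on the set of all blocks, with an edge from each block over $V_h$ to each block over $V_{h+1}$ (indices modulo $3$). An infinite walk in $D$ that starts with a block over $V_1$ divides into \emph{rounds} of three blocks. We call the walk \emph{ruled} if, for all $m\geq1$ and all $h$, the block over $V_h$ in round $m$ has the $z_{p_0}(m)$-th letter of $V_h$ as its center. The words $X$ are not restricted in any further way. The \emph{word of the walk} is the concatenation of its blocks.

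\begin{lemma}\label{Short}
The word of a ruled walk contains no tangram of length at most $2^{p_0-1}$.
\end{lemma}
\begin{proof}
Let $Y$ be a non-empty factor of length at most $2^{p_0-1}$. Every non-empty factor of a block $XaX$ has a letter occurring exactly once, since it either contains $a$ or is a factor of $X$. Consecutive blocks use disjoint alphabets, so we are done if $Y$ meets at most two blocks.

Suppose that the first and the last block met by $Y$ have numbers $t$ and $t'\geq t+2$. Some number strictly between them is congruent to neither of them modulo $3$: take $t+2$ if $t'\equiv t+1$, and $t+1$ otherwise. Let $V_h$ be the alphabet of the block with this number. The letters of $V_h$ in $Y$ form whole blocks, which come from at least one and at most $2^{p_0-1}$ consecutive rounds. By Lemma \ref{Ruler}, some letter is the center of exactly one of these blocks. This letter occurs in $Y$ an odd number of times.
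\end{proof}

Next we show that a ruled walk can be steered along a given curve.

\begin{lemma}\label{Steering}
For every curve $F$ with slopes in $[\frac1{2d},\frac3{2d}]$ there is a ruled walk whose word satisfies $\|P(x)-F(x)\|\leq 9$ for all integers $x\geq 0$.
\end{lemma}
\begin{proof}
We choose the rounds one by one. Let $L_m$ be the total length of the first $m$ rounds, and let $e_i(m)=P_i(L_m)-F_i(md)$, so that $e_i(0)=0$. If a letter $i$ is not a center in round $m+1$, we put it into the appropriate word $X$ exactly when $e_i(m)<0$.

The increment $F_i((m+1)d)-F_i(md)$ lies in $[\frac12,\frac32]$. So, in a round where $i$ is a center, $e_i$ changes by at most $\frac12$. In any other round it changes by an amount between $\frac12$ and $\frac32$, upwards if it was negative and downwards otherwise. Since $p_0\geq2$, no letter is a center in two consecutive rounds. By induction, $|e_i|\leq 2$ after a round of the first kind, and $|e_i|\leq\frac32$ after a round of the second kind.

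Summing over $i$ gives $|L_m-md|\leq 2d$. If $L_m\leq x\leq L_{m+1}$, then $|x-md|\leq 3d$, and
$$|P_i(x)-F_i(x)|\leq|P_i(x)-P_i(L_m)|+|e_i(m)|+|F_i(md)-F_i(x)|\leq 2+2+\tfrac92<9.\qedhere$$
\end{proof}

In view of \eqref{Error}, it remains to find a curve $F$ with slopes as above such that $\|\Delta_c(F)\|>18d$ for balanced cuttings of length greater than $2^{p_0-1}$. The next lemma deals with one range of lengths. Its proof ends with the classical $2$-adic argument by which K\"ursch\'ak showed that a sum of two or more consecutive unit fractions is never an integer.

\begin{lemma}\label{Staircase}
Let $T$ be a curve with slopes in $[d^{-2},1]$, let $M>0$, and let $p$ be a positive integer. There is a curve $S$ with slopes in $[0,1]$ such that:
\begin{enumerate}
\item $\|S(x)-T(x)\|\leq 3d^2M$ for all $x$;
\item $\|\Delta_c(S)\|\geq 2^{-p}M$ for every cutting $c$ whose length $n$ satisfies $6d^2M\leq n\leq 2^{p-1}M$.
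\end{enumerate}
\end{lemma}
\begin{proof}
Put $\ell=2d^2M$ and $A_{0,i}=0$. For $m\geq1$, let $A_{m,i}$ be the unique number in $[T_i(m\ell),T_i(m\ell)+M)$ for which
$$s_{m,i}:=A_{m,i}-A_{m-1,i}\in 2^{-z_p(m)}M+M\mathbb Z.$$
Since $T_i$ grows by at least $2M$ in time $\ell$, we have $s_{m,i}>M$.

The curve $S$ moves with unit speed, in stages $m=1,2,\dots$. Stage $m$ consists of $d$ \emph{steps}, the $i$-th of which has length $s_{m,i}$ and goes in the positive direction of the $i$-th axis. The stage ends at the point $(A_{m,1},\dots,A_{m,d})$, at time $\sum_iA_{m,i}\in[m\ell,m\ell+dM]$. Hence it takes place within the time interval $[(m-1)\ell,m\ell+dM]$, whose length is $\ell+dM\leq3d^2M$. During this stage both $S_i$ and $T_i$ stay between $T_i((m-1)\ell)$ and $T_i((m-1)\ell)+\ell+dM$. This proves (1).

Now let $c$ be as in (2). It has at most $k+2=d-1$ points, and each of them is interior to the time interval of at most one step. So there is a direction $i$ such that no step in this direction has a point of $c$ in its interior. The $i$-th coordinate of $\Delta_c(S)$ is then of the form
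$$\sum_{m\in R}\pm s_{m,i},$$
where $R$ is the set of stages whose $i$-th step lies in the span of $c$. This set consists of consecutive integers. It is non-empty, since an interval of length $6d^2M$ contains a whole stage, and $|R|\leq n/M\leq 2^{p-1}$. By Lemma \ref{Ruler}, the maximum $z$ of $z_p$ on $R$ is attained only once. As $z\geq 1$, the above sum is an odd multiple of $2^{-z}M$, whatever the signs are. Its absolute value is therefore at least $2^{-p}M$.
\end{proof}

We are going to apply this lemma repeatedly. For $k\geq10^8$, let $Q$ be the power of two with $d^4\leq Q<2d^4$, let $J=\lceil6\sqrt d\,\rceil$, and define
$$N_0=Q,\qquad N_j=Q^{3(J-j)+4}N_{j-1}\quad(j=1,\dots,J+1).$$
These numbers satisfy
\begin{equation}\label{Range}
N_1=Q^{3J+2}\leq 2^{p_0-1}\qquad\text{and}\qquad N_{J+1}\geq Q^{J^2}\geq Q^{36d}.
\end{equation}
The first inequality holds because $(18\sqrt d+5)(4\log d+1)\leq d/3-2$ for $d\geq 10^8$.

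\begin{lemma}\label{Medium}
Let $k\geq 10^8$. There is a curve $S$ with slopes in $[0,1]$ such that every balanced cutting $c$ of length $n\in[N_1,N_{J+1}]$ satisfies
$$\|\Delta_c(S)\|\geq\frac14\max\Bigl\{Q,\ \frac{n^2}{Q^{12}N_{J+1}}\Bigr\}.$$
\end{lemma}
\begin{proof}
Put $\theta=1-1/d$ and $S_{J+1}(x)=xu$. For $j=J,J-1,\dots,1$, let $S_j$ be the curve given by Lemma \ref{Staircase} for
$$T(x)=\theta S_{j+1}(x)+(1-\theta)xu,\qquad M=N_j/Q,\qquad 2^p=Q^{3(J-j)+3}.$$
(In this proof the subscript of $S$ numbers the curves, not their coordinates.) The curve $T$ has slopes in $[d^{-2},1]$, as required. We also have
$$2^{-p}M=N_{j-1},\qquad 6d^2M\leq N_j,\qquad 2^{p-1}M=\tfrac12QN_{j+1}\geq N_{j+1}.$$
We claim that $S=S_1$ has the desired property.

Let $c$ be a balanced cutting of length $n\in[N_j,N_{j+1}]$, where $1\leq j\leq J$. Part (2) of Lemma \ref{Staircase} gives $\|\Delta_c(S_j)\|\geq N_{j-1}$. Since $\Delta_c$ vanishes on linear maps, part (1) and \eqref{Error} give
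$$\|\Delta_c(S_i)-\theta\Delta_c(S_{i+1})\|\leq 6d^3N_i/Q\leq 6N_i/d\qquad(1\leq i\leq J).$$
As $\theta^{j-1}\geq1-J/d\geq\frac12$, we obtain
$$\|\Delta_c(S_1)\|\geq\theta^{j-1}N_{j-1}-\frac6d\sum_{i=1}^{j-1}N_i\geq\Bigl(\frac12-\frac{12}d\Bigr)N_{j-1}\geq\frac14N_{j-1}.$$

Clearly $N_{j-1}\geq Q$. For the other term of the maximum, put $t=J-j$. Then $N_{j+1}/N_{j-1}=Q^{6t+5}$ and $N_{J+1}/N_{j+1}=Q^{t(3t-1)/2}$. Therefore
$$\frac{n^2}{N_{j-1}N_{J+1}}\leq Q^{6t+5-t(3t-1)/2}=Q^{12-(t-2)(3t-7)/2}\leq Q^{12},$$
because $(t-2)(3t-7)\geq0$ for every integer $t$.
\end{proof}

Long cuttings will be excluded by a random perturbation. We need a variant of the Local Lemma of Erd\H{o}s and Lov\'asz \cite{ErdosLovasz}, in the spirit of Bernshteyn's Local Cut Lemma \cite{Bernshteyn}. We include the usual inductive proof.

\begin{lemma}\label{Local}
Let $(\xi_I)$ be a countable family of independent random vectors, and let $\mathcal B$ be a finite family of events. Suppose that each $B\in\mathcal B$ is determined by the vectors with indices in a set $\Gamma(B)$, and that numbers $q(B)$ satisfy the following conditions:
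\begin{enumerate}
\item For each $B$ there is an index $I(B)\in\Gamma(B)$ such that the probability of $B$, conditioned on all vectors other than $\xi_{I(B)}$, is at most $q(B)$.
\item For each index $I$, the sum of $q(B)$ over all $B$ with $I\in\Gamma(B)$ is at most $\frac14$.
\end{enumerate}
Then with positive probability no event from $\mathcal B$ occurs.
\end{lemma}
\begin{proof}
For $\mathcal S\subseteq\mathcal B$, let $E(\mathcal S)$ be the event that no member of $\mathcal S$ occurs. We show by induction on $|\mathcal S|$ that
\begin{equation}\label{Induction}
\Pr(B\cap E(\mathcal S))\leq 2q(B)\Pr(E(\mathcal S))\qquad\text{for all }B\in\mathcal B.
\end{equation}
Let $\mathcal S_0=\{B'\in\mathcal S: I(B)\notin\Gamma(B')\}$. The event $E(\mathcal S_0)$ is determined by the vectors other than $\xi_{I(B)}$, so condition (1) gives
$$\Pr(B\cap E(\mathcal S))\leq\Pr(B\cap E(\mathcal S_0))\leq q(B)\Pr(E(\mathcal S_0)).$$
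If $\mathcal S_0=\mathcal S$, we are done. Otherwise the inductive hypothesis applies to $\mathcal S_0$, and condition (2) yields
$$\Pr(E(\mathcal S))\geq\Bigl(1-\sum_{B'\in\mathcal S\setminus\mathcal S_0}2q(B')\Bigr)\Pr(E(\mathcal S_0))\geq\frac12\Pr(E(\mathcal S_0)).$$
This proves \eqref{Induction}. By condition (2) we have $q(B)\leq\frac14$ for every $B$. So adding one event to $\mathcal S$ at most halves $\Pr(E(\mathcal S))$, and $\Pr(E(\mathcal B))>0$.
\end{proof}

The next lemma holds for every $k\geq1$.

\begin{lemma}\label{Random}
Let $\varepsilon>0$, and let $N\geq2$ be an integer such that
\begin{equation}\label{Series}
\sum_{n\geq N}\frac{4d}{n^2}\Bigl(\frac{144d^2\log^2n}{\varepsilon}\Bigr)^{d-1}\leq\frac14.
\end{equation}
Then for every curve $T$ and every $L>0$ there is a map $G$ such that $T+G$ is a curve and:
\begin{enumerate}
\item $\|G(y)-G(x)\|\leq2d\varepsilon|y-x|$ for all $x,y\geq 0$;
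\item $\|\Delta_c(G)\|\leq8d^2\varepsilon n^2/N$ for every balanced cutting $c$ of length $n$;
\item $\|\Delta_c(T+G)\|>18d$ for every balanced cutting $c$ of length at least $N$ with span in $[0,L]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=N/(4d)$. For $h\geq1$, the \emph{cells of level $h$} are the intervals $[a2^hw,(a+1)2^hw]$ with $a=0,1,\dots$. For a cell $I$, let $\varphi_I$ be the function that vanishes outside $I$, rises linearly from $0$ to $1$ on the initial part of $I$ of length $w$, falls linearly to $0$ on the final part of length $w$, and equals $1$ in between. We call these two parts the \emph{margins} of $I$.

Choose independent random vectors $\xi_I\in\mathbb R^d$, one for each cell. The first $d-1$ coordinates of $\xi_I$ are independent and uniform in $[-1,1]$, and the last one makes the sum of coordinates zero. Define
$$\gamma(x)=\sum_{h\geq1}\frac{\varepsilon}{h^2}\sum_{I\text{ of level }h}\varphi_I(x)\,\xi_I,\qquad G(x)=\int_0^x\gamma(y)\,\mathrm{d}y.$$
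Each inner sum has norm at most $d$ and Lipschitz constant at most $d/w$. Hence $\|\gamma\|\leq2d\varepsilon$, and $\gamma$ has Lipschitz constant at most $2d\varepsilon/w=8d^2\varepsilon/N$. The coordinates of $G$ add up to zero, so $T+G$ is a curve, and (1) holds.

For a balanced cutting $c$, let $\sigma$ be the function equal to $(-1)^t$ on $(x_t,x_{t+1})$ and to zero elsewhere. Since $\int\sigma=0$, we have
$$\Delta_c(G)=\int\sigma\gamma=\int\sigma\cdot(\gamma-\gamma(x_0)),$$
and (2) follows. Thus (1) and (2) hold for every choice of the vectors $\xi_I$.

For each of the finitely many cuttings $c$ in (3), let $B_c$ be the event that $\|\Delta_c(T+G)\|\leq18d$. If $I$ has level $h$, then $\xi_I$ enters $\Delta_c(G)$ with coefficient $\varepsilon h^{-2}\int\sigma\varphi_I$. This coefficient is zero when $\varphi_I$ is constant on the span of $c$. So we may take for $\Gamma(B_c)$ the set of cells with a margin that meets the span of $c$.

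Let $c$ have length $n\geq N$. Take the largest $h$ with $2^hw\leq n/(2d)$. Then $1\leq h\leq\log n$ and $2^hw>n/(4d)$. Some piece of $c$ has length at least $n/d$, so it contains a cell $I$ of level $h$. We put $I(B_c)=I$. The coefficient of $\xi_I$ has absolute value
$$\lambda=\frac{\varepsilon(2^h-1)w}{h^2}\geq\frac{\varepsilon n}{8d\log^2n}.$$
Once all other vectors are fixed, the first $d-1$ coordinates of $\Delta_c(T+G)$ are independent and uniform on intervals of length $2\lambda$. Hence the conditional probability of $B_c$ is at most
$$\Bigl(\frac{18d}{\lambda}\Bigr)^{d-1}\leq\Bigl(\frac{144d^2\log^2n}{\varepsilon n}\Bigr)^{d-1}=:q(B_c).$$

Finally, fix a cell $I$ and count the balanced cuttings of length $n\geq N$ whose span meets a margin of $I$. There are at most $2(n+w+1)\leq4n$ choices of $x_0$, fewer than $d$ choices of $r$, and at most $n^{k-1}$ choices of $x_1,\dots,x_{r-1}$. The point $x_r$ is then determined, because the cutting is balanced. This gives at most $4dn^k$ cuttings. Since $d-1=k+2$, the sum of $q(B_c)$ over all $c$ with $I\in\Gamma(B_c)$ is at most the left side of \eqref{Series}. By Lemma \ref{Local}, some choice of the vectors $\xi_I$ satisfies (3).
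\end{proof}

We can now put the three ranges together. By K\"onig's lemma, in both theorems it is enough to construct a suitable word of any given length $L$.

\begin{proof}[Proof of Theorem \ref{Main}]
Put $N=N_{J+1}$ and $\varepsilon=Q^{-13}$. We first check \eqref{Series}. Let $n\geq N$. By \eqref{Range},
$$(144d^2/\varepsilon)^d\leq Q^{14d}\leq n^{7/18}.$$
Moreover $\log n\geq144d\log d$, so $\log n/\log\log n\geq18d$, which means that $(\log n)^{2d}\leq n^{1/9}$. Hence the left side of \eqref{Series} is at most $4d\sum_{n\geq N}n^{-3/2}\leq12d/\sqrt N\leq\frac14$.

Take the curve $S$ from Lemma \ref{Medium} and put
$$T(x)=xu+\frac{S(x)-xu}{4d}.$$
Let $G$ be given by Lemma \ref{Random} for $T$ and $L$, and let $F=T+G$. The slopes of $T$ differ from $1/d$ by at most $1/(4d)$, and $2d\varepsilon\leq1/(4d)$. So Lemma \ref{Steering} applies to $F$. Let $W$ be the word of the resulting ruled walk.

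Suppose that the prefix of $W$ of length $L$ has a $k$-splittable factor of length $n$. Then there is a balanced cutting $c$ of length $n$, with span in $[0,L]$, such that $\Delta_c(P)=0$. By \eqref{Error} and Lemma \ref{Steering},
\begin{equation}\label{Small}
\|\Delta_c(F)\|\leq18d.
\end{equation}
The factor is a tangram, so $n>N_1$ by Lemma \ref{Short} and \eqref{Range}. Part (3) of Lemma \ref{Random} shows that $n<N$. Put $\mu=\max\{Q,\,n^2/(Q^{12}N)\}$. Lemma \ref{Medium} and part (2) of Lemma \ref{Random} now give
$$\|\Delta_c(F)\|\geq\frac{\|\Delta_c(S)\|}{4d}-\|\Delta_c(G)\|\geq\frac{\mu}{16d}-\frac{8d^2\mu}{Q}\geq\frac{\mu}{32d}\geq\frac{d^3}{32}>18d.$$
This contradicts \eqref{Small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Long}]
Put $\varepsilon=1/(4d^2)$. The series in \eqref{Series} converges, so the inequality holds for some $N$ depending only on $k$. Apply Lemma \ref{Random} to $T(x)=xu$. The curve $F=T+G$ has slopes in $[\frac1{2d},\frac3{2d}]$. If $d\geq6$, Lemma \ref{Steering} gives a word with $\|P(x)-F(x)\|\leq9$ for all $x$. If $d$ is $4$ or $5$, the proof of that lemma gives such a word when we omit the centers, so that round $m+1$ consists of two copies of each letter $i$ with $e_i(m)<0$. By \eqref{Error} and part (3) of Lemma \ref{Random}, the prefix of length $L$ of this word has no $k$-splittable factor of length at least $N$.
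\end{proof}

\section{Discussion}

Theorem \ref{Main} and the theorem of Ker\"anen leave finitely many values of $k$ for which the bound $k+3$ is not proved. We made no effort to optimize the constant $10^8$. Still, the method needs a large alphabet, since the range of lengths covered by Lemma \ref{Short} must be wide enough to start the iteration in Lemma \ref{Medium}.

\begin{problem}
Does $g(k)\leq k+3$ hold for $2\leq k<10^8$? In particular, can $2$-splittable factors be avoided over five letters?
\end{problem}

For large $k$ we now know that $g(k)$ is one of the numbers $k+1$, $k+2$, $k+3$, but we do not know which. Our proof uses all $k+3$ letters in two places. In Lemma \ref{Staircase} there must be more directions than points of a cutting. In Lemma \ref{Random} the series would diverge with one letter fewer. On the other hand, Rao and Rosenfeld \cite{RaoRosenfeld} proved that all sufficiently long abelian squares can be avoided over three letters. So, at least for $k=1$, the alphabet in Theorem \ref{Long} is not the smallest possible.

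\begin{problem}
Is there any $k$ for which $g(k)\leq k+2$?
\end{problem}

One may also share a word among three or more thieves. Lemmas \ref{Short} and \ref{Staircase} both rest on parity, and it would be interesting to find their counterparts in that setting.

\end{document}
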